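\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\act}{\mathbin{\triangleright}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Cf}{Cf}
\DeclareMathOperator{\st}{st}
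\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Between the tensor and the free product]{All quantum groups between the tensor and the free product of connected compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromada and Weber asked for compact quantum groups between the tensor product $G\times H$ and the free product $G*H$ and found a series of examples. We determine all such quantum groups for connected compact Lie groups $G$ and $H$. Each of them arises by gluing from the crossed product of a graph product by a discrete group. They correspond bijectively to group actions on graphs that satisfy an explicit cocycle condition. No easiness is assumed. The classification also covers $q$-deformations, free quantum groups and group duals as factors, and hence the $\Z_2$-extensions of all of these.
\end{abstract}

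\maketitle
\section*{Introduction}

Two compact quantum groups $G$ and $H$ in the sense of Woronowicz \cite{Wor87} can be combined in two extreme ways, both due to Wang \cite{Wan95a,Wan95b}. In the tensor product $G\times H$ their function algebras commute, while in the free product $G*H$ they satisfy no relation at all. Gromada and Weber \cite{GW22} asked whether anything lies in between. Guided by categories of partitions, they constructed a series of products $G\times_{2k}H$, $k\in\N_0$, and two one-sided products. Their examples lead to the following problem.
\begin{quote}
Given $G$ and $H$, find all quantum groups $K$ such that $G\times H\subset K\subset G*H$.
\end{quote}

Partitions cannot settle this problem. Most quantum groups are not easy, and even for easy factors nothing forces $K$ to be easy. Earlier classifications, such as \cite{Fre19} and those in \cite{GW22}, concern quantum groups that are defined by partitions from the start. The analogous question for tensor categories, which goes back to Bisch and Haagerup, was studied for certain fusion categories with two simple objects in \cite{Liu15,IMP16}.

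We solve the problem for all connected compact Lie groups. Let $Z_G$ and $Z_H$ be the character groups of the centres of $G$ and $H$. Let $S_i$, $i\in I_G$, and $S_i$, $i\in I_H$, be the connected simple normal subgroups of $G$ and $H$. By a \emph{triple} for $(G,H)$ we mean
\begin{itemize}
\item a quotient $\Gamma$ of $Z_G*Z_H$ through which the map onto $Z_G\times Z_H$ factors,
\item subgroups $\Gamma_i\subset\Gamma$ containing $Z_G$ for $i\in I_G$ and $Z_H$ for $i\in I_H$,
\item a $\Gamma$-invariant graph $\Lambda$ on the set $\bigsqcup_i\Gamma/\Gamma_i$ in which the vertices $v_i:=\Gamma_i$, $i\in I_G$, are pairwise adjacent, and so are those with $i\in I_H$.
\end{itemize}
Put a copy of $S_i$ on every vertex of $\Gamma/\Gamma_i$, let adjacent copies commute, and form the crossed product $\OO(S_\Lambda)\rtimes\Gamma$ of the resulting graph product. A matrix coefficient of $G$ with central character $\chi$ gives an element of this algebra: restrict it to the groups $S_i$, put it on the vertices $v_i$, and multiply by $\chi$. These elements and their counterparts for $H$ generate the \emph{glued graph-wreath product} of the triple.

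The restrictions of $\chi$ to the centres of the $S_i$ define in the same way an element $b(\chi)$ of the graph product $C_\Lambda$ of the character groups of these centres. We call the triple \emph{admissible} if $b$ extends to a cocycle $\Gamma\to C_\Lambda$ such that
$$b(\gamma)\in C_{\st(v_i)}\,C_{\st(\gamma v_j)}\qquad\text{whenever }\gamma v_j\in\st(v_i).$$
Here $\st(v)$ consists of the vertex $v$ and its neighbours.

\begin{customthm}{A}[Theorem \ref{T.conn}]
\label{T.A}
Let $G$ and $H$ be connected compact Lie groups. Every quantum group between $G\times H$ and $G*H$ is the glued graph-wreath product of exactly one admissible triple, and every admissible triple occurs.
\end{customthm}

Theorem \ref{T.A} follows from a more general result. Let $L$ be a product of quantum groups \emph{of simple type}. These include the simple compact Lie groups, their $q$-deformations, $O_N^+$ for $N\ge3$ and $S_N^+$ for $N\ge5$. A \emph{lift} of irreducible representations $\pi_1,\dots,\pi_r$ of $L$ is a quantum group generated by representations $u_k$ that restrict to the $\pi_k$ and have the same projective versions (Definition \ref{D.lift}). The triples above are special cases of the \emph{data} of Definition \ref{D.datum}.

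\begin{customthm}{B}[Theorems \ref{T.lifts}, \ref{T.prod}]
\label{T.B}
Lifts correspond bijectively to admissible data, and inclusions of lifts correspond to morphisms of data. If $G$ and $H$ are lifts with data $D_G$ and $D_H$, then the quantum groups between $G\times H$ and $G*H$ correspond to the admissible data between $D_G*D_H$ and $D_G\times D_H$.
\end{customthm}

Thus each factor may also be a $q$-deformation, a free orthogonal, unitary or symmetric quantum group, or the dual of a finitely generated group. The choice $H=\hat\Z_2$ gives the $\Z_2$-extensions in the sense of \cite{GW22}. Disconnected groups such as $S_N$ and $O_{2n}$ are not covered.

In Section \ref{sec.ex}, we turn the classification into explicit lists when the centres have order two. For $G=H=SU(2)$, for instance, the products of \cite{GW22} are a small part of a list indexed by integers and additive semigroups. We also determine the number of intermediate quantum groups in general.

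\begin{customthm}{C}[Theorem \ref{T.count}]
\label{T.C}
Let $G$ and $H$ be non-trivial connected compact Lie groups. The set of quantum groups between $G\times H$ and $G*H$ is finite if one centre is trivial and the other is finite. It is countably infinite if both centres have order two and no $S_i$ has trivial centre. Otherwise it has the cardinality of the continuum.
\end{customthm}

The construction has several predecessors. Banica \cite{Ban97} realized $U_N^+$ inside a free product of $O_N^+$ with the circle, and half-liberations were realized inside crossed products in \cite{BD13,BB17}. Gluing was introduced in \cite{TW17}, and its inverse was studied for $\Z_2$ in \cite{GW22,Gro22}. Closest to our construction is Mang's thesis \cite[Chapter 3]{Man22}, where the easy quantum groups between $U_N$ and $U_N^+$ classified in \cite{MW20,MW21} are written as quotients of wreath graph products. Our main task is the converse: starting from an arbitrary intermediate quantum group, we must produce the group and the graph.

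The key step is Proposition \ref{P.irr}. It shows that a shortest unexpected relation would give a half-braiding, and that such a half-braiding must be the flip. Hence all relations come from commutation and from one-dimensional representations. The graph is then built in Section \ref{sec.class} in the way hyperplanes are built in a cube complex. We borrow this idea from geometric group theory \cite{Sag95,HW08,Gen17}, but use no results from these works.

\section{Preliminaries}
\label{sec.prelim}

This section fixes notation and introduces the building blocks of the classification. Our general reference is \cite{NT13}.

\subsection{Compact quantum groups}
We describe a compact quantum group $G$ by its Hopf $*$-algebra $\OO(G)$ and call such algebras \emph{CQG algebras}. A \emph{morphism} is a unital $*$-homomorphism preserving the comultiplication. For compact matrix quantum groups, $H\subset G$ means that some morphism $\OO(G)\to\OO(H)$ maps the fundamental representation of $G$ to that of $H$. The products $G\times H$ and $G*H$ are given by $\OO(G)\otimes\OO(H)$ and $\OO(G)*\OO(H)$ with the direct sum of the fundamental representations.

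Representations are finite-dimensional and unitary. The one-dimensional ones are the group-like elements. We write $xy$ for the tensor product of two representations, $\bar x$ for the conjugate and $\Cf(x)$ for the span of the entries of $x$. For a subspace $B$ of the algebra, $x\act B$ denotes the span of the entries of the matrices $x(1\otimes a)x^*$, $a\in B$. Note that $xy\act B=x\act(y\act B)$.

The Haar state $h$ of a CQG algebra is faithful. Therefore, if $\phi$ and $\psi$ are $*$-homomorphisms from one $*$-algebra to two CQG algebras and $h\phi=h\psi$, then $\ker\phi=\ker\psi$. In particular, a morphism preserving the Haar states is injective.

If $B$ is a Hopf $*$-subalgebra of CQG algebras $A_1$ and $A_2$, then the amalgamated free product $A_1*_BA_2$ is a CQG algebra \cite{Wan95a}. It contains $A_1$ and $A_2$, because $B$ is a direct summand of each $A_k$ as a $B$-bimodule. A complement is spanned by the entries of the irreducible representations not belonging to $B$.

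\subsection{Graph products}
Graphs are undirected, without loops or multiple edges, and possibly infinite. We write $v\sim v'$ for adjacency and $\st(v)$ for the set of vertices equal or adjacent to $v$. A sequence $v_1,\dots,v_n$ is \emph{reduced} if there are no $k<l$ such that $v_k=v_l$ and $v_k\sim v_j$ for all $k<j<l$.

Given a quantum group $S_v$ for each vertex of a graph $\Lambda$, the \emph{graph product} $\OO(S_\Lambda)$ is the free product of the $\OO(S_v)$ modulo commutation of the algebras on adjacent vertices. We write $a^v$ for the element $a$ placed on $v$. Every set of vertices $W$ with its induced graph gives a subalgebra $\OO(S_W)$. The counits on the other vertices define a \emph{retraction} onto it. By Caspers and Fima \cite{CF17}, the non-trivial irreducible representations of $S_\Lambda$ are the products $\sigma_1^{v_1}\cdots\sigma_n^{v_n}$, $n\ge1$, where the $\sigma_k$ are non-trivial and irreducible and $v_1,\dots,v_n$ is reduced. Infinite graphs are handled by taking the union over finite subgraphs.

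Suppose a group $\Gamma$ acts on $\Lambda$ and $S_{\gamma v}=S_v$ for all $\gamma$ and $v$. Then $\OO(S_\Lambda)\rtimes\Gamma$ is a CQG algebra in which the $\gamma$ are group-like, $\gamma a^v\gamma^{-1}=a^{\gamma v}$, and $h(a\gamma)=\delta_{\gamma,1}h(a)$. Following \cite{KM16}, we call it a \emph{graph-wreath product}.

We use the same notation for the graph product $C_\Lambda$ of discrete groups $C_v$. A product of \emph{syllables} $z_1^{v_1}\cdots z_n^{v_n}$ is reduced if all $z_k\ne1$ and $v_1,\dots,v_n$ is reduced. By Green's theorem \cite{Gre90}, every expression of an element can be transformed into any reduced expression of it by three moves: deleting a trivial syllable, merging consecutive syllables on the same vertex, and exchanging consecutive syllables on adjacent vertices.

\subsection{Quantum groups of simple type}

\begin{defn}
A compact quantum group $S$ is \emph{of simple type} if it has the fusion rules of a connected compact Lie group with simple Lie algebra, and it either equals this group or is monoidally equivalent to a quantum group that is not of Kac type.
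\end{defn}

Besides the simple Lie groups themselves, this includes their $q$-deformations for $q>0$. It also includes $O_N^+$ for $N\ge3$ and $S_N^+$ for $N\ge5$. These are monoidally equivalent to $SU_q(2)$ and $SO_q(3)$, respectively, with $|q|\ne1$ \cite{BDV06,DV10}.

Let $S$ be of simple type and let $C$ be the character group of the centre of the underlying Lie group. Every irreducible representation has a \emph{degree} in $C$, namely its central character. This gives a grading $\OO(S)=\bigoplus_{z\in C}\OO(S)_z$, and we put $P:=\OO(S)_1$. Let $\omega$ correspond to the adjoint representation. The following classical facts depend only on the fusion rules.
\begin{itemize}
\item There are infinitely many irreducible representations of each degree.
\item Those of degree $1$ are the ones contained in tensor powers of $\omega$.
\item We have $\omega\subset\sigma\bar\sigma$ for every non-trivial irreducible $\sigma$.
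\end{itemize}
Hence such a $\sigma$ has dimension at least two and $\Cf(\sigma\bar\sigma)$ generates $P$. By Frobenius reciprocity, the tensor product of two non-trivial irreducible representations is reducible. Finally, if $\sigma$ is irreducible of degree $z$, its unitarity gives
\begin{equation}
\label{eq.strong}
\Cf(\sigma)\,\OO(S)_y=\OO(S)_{zy}=\OO(S)_y\Cf(\sigma).
\end{equation}
Here and below, a product of subspaces means the span of the products.

A \emph{half-braiding} on a representation $Y$ of $P$ is a family of invertible intertwiners $e_\alpha\in\Mor(\alpha Y,Y\alpha)$, indexed by the representations $\alpha$ of $P$, that is natural in $\alpha$ and satisfies $e_{\alpha\beta}=(e_\alpha\otimes1)(1\otimes e_\beta)$.

\begin{lem}
\label{L.half}
Every unitary half-braiding on a representation $Y$ of $P$ consists of the flip maps. If $S$ is not a group, then $Y$ is moreover a multiple of the trivial representation. In particular, $P$ is commutative only if $S$ is a group.
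\end{lem}
\begin{proof}
Write $e_\alpha=\Sigma R_\alpha$, where $\Sigma$ is the flip. By naturality, $R_\alpha=(\id\otimes\theta)(\alpha)$ for a linear map $\theta$ from $P$ to the operators on the space of $Y$. By multiplicativity and unitarity, $\theta$ is a unital $*$-homomorphism. We have to show that $\theta=\epsilon(\cdot)1$.

Suppose $S$ is a group, so that $P=\OO(S/Z(S))$. In a suitable basis, $\theta$ is a direct sum of evaluations at points $g_1,\dots,g_n\in S/Z(S)$. The intertwining property reads
$$Y_{kl}(s)\,\alpha(g_ks)=Y_{kl}(s)\,\alpha(sg_l)$$
for all $\alpha$ and $s$. Since $Y_{kk}(s)\ne0$ near the identity, $g_k$ commutes with a neighbourhood of the identity. The group $S/Z(S)$ is connected and has trivial centre, so $g_k=1$.

Suppose $S$ is not a group. The claim about $Y$ concerns only the representation category, so in proving it we may assume that $S$ is not of Kac type. By unitarity, $(Y,e)$ is a direct sum of irreducible objects of the Drinfeld centre, and we may assume that it is irreducible.

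Let $Q$ be the Woronowicz operator of $Y$, diagonal with entries $\lambda_k$. Then both $(Y_{kl})$ and $(\lambda_k^{1/2}Y_{kl}^*\lambda_l^{-1/2})$ are unitary. We first recall the standard argument that $R_Y$ commutes with $Q\otimes1$, cf.\ \cite{Sol05}. Let $t_{kl}$ be the normalized trace of $\theta(Y_{kl})^*\theta(Y_{kl})$. The matrices $(t_{kl})$ and $(t_{kl}\lambda_k/\lambda_l)$ are both doubly stochastic, so
$$\sum_{k,l}t_{kl}\Bigl(\frac{\lambda_k}{\lambda_l}-1-\log\frac{\lambda_k}{\lambda_l}\Bigr)=0.$$
Hence $t_{kl}=0$ unless $\lambda_k=\lambda_l$, as required. Being an intertwiner, $e_Y$ commutes with $Q\otimes Q$. It follows that $e_Y(E\otimes E')=(E'\otimes E)e_Y$ for all spectral projections $E,E'$ of $Q$.

The Drinfeld centre is a braided pivotal category, so the two partial traces of $e_Y$ are automorphisms of $(Y,e)$ \cite[Chapters 3 and 5]{TV17}. Thus
$$(\id\otimes\Tr)\bigl(e_Y(1\otimes Q)\bigr)=\mu1,\qquad(\Tr\otimes\id)\bigl(e_Y(Q^{-1}\otimes1)\bigr)=\mu'1$$
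with $\mu,\mu'\ne0$. If $E$ is the spectral projection of an eigenvalue $\lambda$, we obtain
$$\mu\Tr E=\lambda\Tr\bigl(e_Y(E\otimes E)\bigr),\qquad\mu'\Tr E=\lambda^{-1}\Tr\bigl(e_Y(E\otimes E)\bigr).$$
So $\lambda^2=\mu/\mu'$ and $Q$ is scalar. As $\Tr Q=\Tr Q^{-1}$, we get $Q=1$. If $Y$ had a non-trivial irreducible summand, the Woronowicz operators of all representations of $P$ would be trivial. This would apply to $\sigma\bar\sigma$ for every irreducible $\sigma$, and $S$ would be of Kac type. So $Y$ is a multiple of the trivial representation.

Now $R_\omega=1\otimes U$ by Schur's lemma, and $R_{\omega\omega}=1\otimes U^2$. Since $\omega\subset\omega\omega$, naturality gives $U=U^2$, so $U=1$. The entries of $\omega$ generate $P$, so $\theta=\epsilon(\cdot)1$. For the last assertion, note that if $P$ is commutative, the flips form a half-braiding on $\omega$.
\end{proof}

\section{Glued graph-wreath products}
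\label{sec.data}

Until the end of Section \ref{sec.class}, we fix a finite family $(S_i)_{i\in I}$ of quantum groups of simple type, with associated objects $C_i$, $P_i$ and $\omega_i$. We put $L:=\prod_iS_i$ and fix irreducible representations $\pi_1,\dots,\pi_r$ of $L$. We write $\pi_k=\prod_{i\in I_k}\pi_{k,i}$, where $\pi_{k,i}$ is a non-trivial irreducible representation of $S_i$ of degree $z_{k,i}$. The set $I_k$ may be empty.

\subsection{Lifts and data}

\begin{defn}
\label{D.lift}
A \emph{lift} of $(\pi_1,\dots,\pi_r)$ is a compact matrix quantum group $K$ with fundamental representation $u_1\oplus\dots\oplus u_r$ such that $u_k\mapsto\pi_k$ defines a morphism $\rho\colon\OO(K)\to\OO(L)$ and, for each $k$, this morphism is injective on the algebra generated by $\Cf(u_k\bar u_k)$.
\end{defn}

In that case $\rho$ identifies this algebra with $\bigotimes_{i\in I_k}P_i$.

\begin{defn}
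\label{D.datum}
A \emph{datum} $D$ consists of
\begin{itemize}
\item a graph $\Lambda$ whose vertices carry a \emph{type} $i\in I$, where two vertices of the same type $i$ may be adjacent only if $S_i$ is a group,
\item a group $\Gamma$ with generators $\gamma_1,\dots,\gamma_r$ acting on $\Lambda$ and preserving types,
\item \emph{base vertices} $v_{k,i}$ of type $i$ for $i\in I_k$, pairwise adjacent for each fixed $k$, such that every orbit contains a base vertex.
\end{itemize}
A \emph{morphism} $D\to D'$ is a homomorphism $\Gamma\to\Gamma'$ with $\gamma_k\mapsto\gamma_k'$, together with an equivariant map on vertices with $v_{k,i}\mapsto v'_{k,i}$ that sends adjacent vertices to adjacent or equal ones.
\end{defn}

There is at most one morphism between two data, and we identify isomorphic data. Placing $S_i$ and $C_i$ on the vertices of type $i$, we get graph products $S_\Lambda$ and $C_\Lambda$. We write $P^v$ for the copy of $P_i$ on a vertex $v$.

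\begin{defn}
The \emph{glued graph-wreath product} $K(D)$ is given by the $*$-subalgebra of $\OO(S_\Lambda)\rtimes\Gamma$ generated by the entries of the representations
\begin{equation}
\label{eq.glue}
u_k:=\Bigl(\prod_{i\in I_k}\pi_{k,i}^{v_{k,i}}\Bigr)\gamma_k,\qquad k=1,\dots,r.
\end{equation}
\end{defn}

The assignment $a^v\mapsto a$, $\gamma\mapsto1$ defines a morphism to $\OO(L)$, which shows that $K(D)$ is a lift. Likewise, a morphism $D\to D'$ induces a morphism of the crossed products and hence an inclusion $K(D')\subset K(D)$. In both cases we use that adjacent vertices of the same type carry commutative algebras.

Different data may give the same quantum group. The following condition removes this ambiguity. A \emph{cocycle} is a map $b\colon\Gamma\to C_\Lambda$ with $b(\gamma\delta)=b(\gamma)\,\gamma(b(\delta))$.

\begin{defn}
A datum is \emph{admissible} if
\begin{itemize}
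\item[(A1)] there is a cocycle $b\colon\Gamma\to C_\Lambda$ with $b(\gamma_k)=\prod_{i\in I_k}z_{k,i}^{v_{k,i}}$ for all $k$,
\item[(A2)] $b(\gamma)\in C_{\st(v)}C_{\st(\gamma\tilde v)}$ whenever $v,\tilde v$ are base vertices and $\gamma\tilde v\in\st(v)$.
\end{itemize}
\end{defn}

\begin{ex}
\label{E.conn}
Let $G$ be a connected compact Lie group with a faithful representation $u_1\oplus\dots\oplus u_r$, where the $u_k$ are irreducible. Let $S_i$, $i\in I_G$, be its connected simple normal subgroups and let $\pi_k$ be the pullback of $u_k$ to $L$. Take for $\Gamma$ the character group $Z_G$ of the centre $Z(G)$ and for $\gamma_k$ the central character of $u_k$. Let $\Gamma$ act trivially on the complete graph on $I_G$. This datum $D_G$ is admissible, with $b$ given by restriction of characters. The crossed product is $\OO(L\times Z(G))$. The multiplication $L\times Z(G)\to G$ is surjective, so $K(D_G)=G$. The same datum describes the $q$-deformations of $G$. Similarly, a quantum group of simple type is given by one vertex and $\Gamma=C$.
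\end{ex}

\begin{ex}
For $I=\emptyset$, the lifts are the duals of finitely generated groups. For $L=O_N^+$ with its fundamental representation, let $\Gamma=\Z$ act by translations on the graph $\Z$ without edges. This datum is admissible and the crossed product is $\OO(O_N^+)*\C\Z$. By \cite{Ban97}, we have $K(D)=U_N^+$.
\end{ex}

\subsection{Comparing two data}
We say that a Hopf $*$-subalgebra $B\subset\OO(S_\Lambda)$ \emph{normalizes} $P^v$ if $y\act P^v\subset P^v$ for all representations $y$ of $B$. For example, $\OO(S_{\st(v)})$ normalizes $P^v$.

\begin{lem}
\label{L.detect}
Let $v,v'$ be vertices and let $w$ be a non-zero representation of $S_\Lambda$.
\begin{enumerate}
\item If $w\act P^{v'}\subset\OO(S_v)$, then $v'=v$.
\item If $w\act P^{v'}$ lies in a Hopf $*$-subalgebra $B$ normalizing $P^v$, then $v'\in\st(v)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose $v'\ne v$ and apply the retraction onto $\OO(S_{v'})$. For $a\in P^{v'}$, the matrix $w(1\otimes a)w^*$ then has scalar entries. The counit shows that it equals $\epsilon(a)1$. So $a=\epsilon(a)1$ for all $a\in P^{v'}$, which is false.

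(2) Suppose $v'\notin\st(v)$. After a retraction, we may assume that $S_\Lambda=S_v*S_{v'}$. By (1), it is enough to prove $B\subset\OO(S_v)$. Otherwise $B$ has an irreducible representation $y=\sigma y_0\tau$. Here $\sigma,\tau$ are irreducible representations of $S_v$, possibly trivial, and $y_0$ is an alternating product that begins and ends in $S_{v'}$. For $a\in P^v$ we have $y(1\otimes a)=Xy$ with a matrix $X$ over $P^v$. Hence
$$\Cf(\sigma)\Cf(y_0)\Cf(\tau)P^v\subset\OO(S_v)\Cf(y_0)\Cf(\tau).$$
In the free product, multiplication is injective on $\OO(S_v)\otimes\Cf(y_0)\otimes\OO(S_v)$. So $\Cf(\tau)P^v\subset\Cf(\tau)$. But the left-hand side is infinite-dimensional by \eqref{eq.strong}.
\end{proof}

\begin{prop}
\label{P.compare}
Let $D$ be an admissible datum and $D'$ any datum. Then $K(D')\subset K(D)$ if and only if there is a morphism $D\to D'$.
\end{prop}
\begin{proof}
One direction was noted above. Let $f\colon\OO(K(D))\to\OO(K(D'))$ be a morphism with $u_k\mapsto u_k'$. It is compatible with the maps to $\OO(L)$, so it sends $P^{v_{k,i}}$ onto $P^{v'_{k,i}}$.

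Let $t$ be an element of the free group on $t_1,\dots,t_r$, with images $\gamma\in\Gamma$ and $\gamma'\in\Gamma'$. Give weight $t_k$ to the entries of $u_k$ and weight $t_k^{-1}$ to their adjoints. Let $M_t\subset\OO(K(D))$ be the span of the monomials of weight $t$. Then $f(M_t)\subset\OO(S_{\Lambda'})\gamma'$. We claim that
\begin{equation}
\label{eq.Mt}
\OO(S_{v_1})_{z_1}\cdots\OO(S_{v_n})_{z_n}\,\gamma\subset M_t
\end{equation}
for every reduced expression $b(\gamma)=z_1^{v_1}\cdots z_n^{v_n}$. Since $P^{v_{k,i}}\subset M_1$, Equation \eqref{eq.strong} gives this inclusion for $t=t_k$ and the expression in (A1). Taking adjoints and products, we get it for every $t$ and some expression of $b(\gamma)$. By \eqref{eq.strong}, none of Green's three moves enlarges the left-hand side. This proves the claim.

If $\gamma=1$, then \eqref{eq.Mt} gives $1\in M_t$, so $\gamma'=1$. Thus we have the homomorphism $\Gamma\to\Gamma'$, and $f$ maps $\OO(K(D))\cap\OO(S_\Lambda)$ into $\OO(S_{\Lambda'})$.

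Now let $v,\tilde v$ be base vertices with counterparts $v',\tilde v'$ in $D'$, and suppose $\gamma\tilde v\in\st(v)$. By (A2), $b(\gamma)$ is a product of syllables in $\st(v)$ followed by syllables in $\st(\gamma\tilde v)$. A shortest such expression is reduced. So \eqref{eq.Mt} provides a representation $w=y_1y_2\gamma$ with entries in $M_t$, where $y_1$ and $y_2$ are representations of $S_{\st(v)}$ and $S_{\st(\gamma\tilde v)}$. We have $f(w)=w'\gamma'$ for a representation $w'$ of $S_{\Lambda'}$, and
$$w\act P^{\tilde v}\subset y_1\act P^{\gamma\tilde v},\qquad f(w\act P^{\tilde v})=w'\act P^{\gamma'\tilde v'}.$$
If $\gamma\tilde v=v$, then $w\act P^{\tilde v}\subset P^v$, and Lemma \ref{L.detect}(1) gives $\gamma'\tilde v'=v'$. So the equivariant map on vertices is well defined. In any case, $w\act P^{\tilde v}$ lies in $B:=\OO(K(D))\cap\OO(S_{\st(v)})$. This algebra normalizes $P^v$, so $f(B)$ normalizes $P^{v'}$. Lemma \ref{L.detect}(2) gives $\gamma'\tilde v'\in\st(v')$. So we have a morphism of data.
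\end{proof}

\section{Words in a saturated algebra}
\label{sec.words}

We now start from an arbitrary lift. We first enlarge its algebra so that commuting projective versions come from commuting copies of the $S_i$. Then we find the irreducible representations of the enlarged algebra.

\subsection{Germs and copies}
An \emph{algebra over $L$} is a CQG algebra $A$ with a morphism $\rho\colon A\to\OO(L)$. We denote its group of group-like elements by $\Omega$. Note that $\rho(\Omega)=\{1\}$.

\begin{defn}
A \emph{copy} of type $i$ is a morphism $c\colon\OO(S_i)\to A$ such that $\rho c$ is the inclusion into $\OO(L)$. A \emph{germ} of type $i$ is a morphism $p\colon P_i\to A$ with the same property. The germ of a copy is its restriction to $P_i$. For germs, we write $p\perp q$ if $p\ne q$ and their images commute. For copies, we write $c\perp d$ if their germs differ and their images commute. The algebra is \emph{saturated} if every germ is the germ of a copy and all germs $p\perp q$ are the germs of some copies $c\perp d$.
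\end{defn}

The group $\Omega$ acts on copies and germs by conjugation.

\begin{lem}
\label{L.germs}
Let $A$ be an algebra over $L$.
\begin{enumerate}
\item If $p,q$ are germs and $p(\alpha)\simeq q(\beta)$ for non-trivial irreducible $\alpha,\beta$, then $p=q$.
\item If $x,y$ are representations with $x_{kl}x_{mn}^*=y_{kl}y_{mn}^*$ for all indices, then $y=xg$ for some $g\in\Omega$.
\item If $c,c'$ are copies of type $i$ with the same germ $p$, there are unique $g_z\in\Omega$, $z\in C_i$, such that $c'(a)=c(a)g_z$ for $a\in\OO(S_i)_z$. They satisfy $g_zc'(a)=c(a)g_{zy}$ for $a\in\OO(S_i)_y$. In particular, they commute with the image of $p$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The images of $p$ and $q$ are generated by the entries of $p(\alpha\bar\alpha)$ and $q(\beta\bar\beta)$, so they coincide. Both $p$ and $q$ are inverse to the restriction of $\rho$ to this image.

(2) We have $x(T\otimes1)x^*=y(T\otimes1)y^*$ for all scalar matrices $T$. Hence the matrix product $x^*y$ equals $1\otimes g$ for a unitary $g$. It is group-like because $x$ and $y$ are representations.

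(3) Let $\sigma$ be irreducible of degree $z$. By (2), $c'(\sigma)=c(\sigma)g_z$, and by \eqref{eq.strong} this extends to $\OO(S_i)_z=P_i\Cf(\sigma)$. For $a$ of degree $y$, we get
$$c(\sigma_{kl})\,g_z\,c'(a)=c'(\sigma_{kl}a)=c(\sigma_{kl})\,c(a)\,g_{zy},$$
and we cancel the unitary matrix $c(\sigma)$.
\end{proof}

\begin{prop}
\label{P.sat}
Let $K$ be a lift. Then $\OO(K)$ embeds into a saturated algebra $A$ over $L$ that is generated by $\Omega$ and the images of its copies. Moreover,
\begin{equation}
\label{eq.uk}
u_k=\Bigl(\prod_{i\in I_k}c_{k,i}(\pi_{k,i})\Bigr)g_k,
\end{equation}
where $g_k\in\Omega$ and the $c_{k,i}$ are copies with $c_{k,i}\perp c_{k,j}$ for $i\ne j$.
\end{prop}
\begin{proof}
Let $p_1,\dots,p_n$ be commuting germs of types $i_1,\dots,i_n$ in an algebra $A$ over $L$. Suppose that they define an injective map $\bigotimes_mP_{i_m}\to A$. Then we can amalgamate $A$ with $\bigotimes_m\OO(S_{i_m})$ over $\bigotimes_mP_{i_m}$. If a type $i$ occurs twice, applying $\rho$ shows that $P_i$ is commutative, so $S_i$ is a group by Lemma \ref{L.half}. Thus the multiplication $\bigotimes_m\OO(S_{i_m})\to\OO(L)$ is a morphism, and $\rho$ extends to the amalgamated product. There the germs extend to commuting copies.

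First do this for each $k$ and the algebra generated by $\Cf(u_k\bar u_k)$. Lemma \ref{L.germs}(2) gives \eqref{eq.uk}. From now on, the algebra is generated by group-like elements and copies.

The construction also applies to a single germ and to a pair $p\perp q$. Indeed, for irreducible $\alpha,\beta$ that are not both trivial, $p(\alpha)q(\beta)$ has no invariant vector by Lemma \ref{L.germs}(1). So the map in question preserves the Haar states. By transfinite induction, we treat all germs and all such pairs of a given algebra. We repeat this countably many times and take the union. As each $P_i$ is finitely generated, every germ of the union appears at a finite stage. So the union is saturated.
\end{proof}

\subsection{Reduced words}
Let $A$ be saturated. Its copies and group-like elements satisfy the relations
\begin{equation}
\label{eq.rel}
\begin{aligned}
g\,c(a)\,g^{-1}&=(gcg^{-1})(a)&&\text{for }g\in\Omega,\\
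c'(a)&=c(a)g_z&&\text{for $c,c',a,g_z$ as in Lemma \ref{L.germs}(3)},\\
c(a)\,d(a')&=d(a')\,c(a)&&\text{for }c\perp d.
\end{aligned}
\end{equation}

A \emph{letter} is an expression $x=c(\sigma)g$, where $c$ is a copy, $g\in\Omega$, and the \emph{label} $\sigma$ is a non-trivial irreducible representation. If $p$ is the germ of $c$, the \emph{left} and \emph{right germs} of $x$ are $\ell(x):=p$ and $r(x):=g^{-1}pg$. Thus
$$x\bar x\simeq\ell(x)(\sigma\bar\sigma),\qquad\bar xx\simeq r(x)(\bar\sigma\sigma).$$
A \emph{word} is a product $x_1\cdots x_n$ of letters or, for length zero, an element of $\Omega$. By the first relation, the product of a word and a group-like element in either order is a word.

Let $p\perp\ell(x)$. Choose copies $d\perp c'$ with germs $p$ and $\ell(x)$, and write $x=c'(\sigma)g'$. Then the germ $p^x:=g'^{-1}pg'$ satisfies
\begin{equation}
\label{eq.pass}
p(a)\,x_{kl}=x_{kl}\,p^x(a).
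\end{equation}
Since $x$ is unitary, this equation determines $p^x$.

\begin{defn}
No germ \emph{meets} a word of length zero. A germ $p$ \emph{meets} $x_1\cdots x_n$ if $p=\ell(x_1)$, or if $p\perp\ell(x_1)$ and $p^{x_1}$ meets $x_2\cdots x_n$. A word $x_1\cdots x_n$ is \emph{reduced} if there is no $k$ such that $r(x_k)$ meets $x_{k+1}\cdots x_n$.
\end{defn}

Observe that being reduced depends on $x_1$ only through $r(x_1)$ and on $x_n$ only through $\ell(x_n)$.

\begin{lem}
\label{L.move}
The following equivalences can be obtained using only the relations \eqref{eq.rel} and the decomposition of representations of the $S_i$.
\begin{enumerate}
\item If the germ $p$ of a copy $c$ meets a word $w$, then $w\simeq c(\sigma)w'$, where $\sigma$ is one of the labels of $w$ and $w'$ is a word with the remaining labels.
\item A word that is not reduced is equivalent to a direct sum of at least two shorter words.
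\end{enumerate}
\end{lem}
\begin{proof}
(1) By the second relation, it is enough to prove this for one copy with germ $p$. Let $w=x_1\cdots x_n$. The case $p=\ell(x_1)$ is clear. Otherwise write $x_1=c'(\tau)g$ with $c'\perp d$, where $d$ has germ $p$. Then $p^{x_1}$ is the germ of $g^{-1}dg$. By induction, $x_2\cdots x_n\simeq g^{-1}d(\sigma)gw''$. So $w\simeq c'(\tau)d(\sigma)gw''\simeq d(\sigma)c'(\tau)gw''$.

(2) Suppose the right germ of $x_k=c(\tau)g$ meets $x_{k+1}\cdots x_n$. Applying (1) to the copy $g^{-1}cg$, we get $w\simeq x_1\cdots x_{k-1}\,c(\tau\sigma)\,gw'$. Now decompose the reducible representation $\tau\sigma$.
\end{proof}

\begin{prop}
\label{P.irr}
Every reduced word is an irreducible representation.
\end{prop}
\begin{proof}
We use induction on the length $n$, the cases $n\le1$ being clear. Suppose that $xvy$ is reduced but reducible, where $x,y$ are letters and $v$ is a product of $n-2$ letters. Put $p:=r(x)$ and $q:=\ell(y)$, and let $i$ be the type of $p$.

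\emph{Step 1: every $p(\alpha)v$ is equivalent to some $vq(\beta)$.} For non-trivial irreducible $\alpha$ and $\beta$, the words $p(\alpha)v$ and $vq(\beta)$ are reduced of length $n-1$, hence irreducible. Comparing dimensions, we get
$$\Mor(p(\alpha)v,v)=0=\Mor(v,vq(\beta)).$$
By Frobenius reciprocity, the functors $\alpha\mapsto p(\alpha)v$ and $\beta\mapsto vq(\beta)$ are therefore fully faithful. The space $\Mor(xvy,xvy)\simeq\Mor(\bar xxv,vy\bar y)$ has dimension at least two. Decomposing $\bar xx$ and $y\bar y$, we find non-trivial irreducible $\alpha_0,\beta_0$ with
\begin{equation}
\label{eq.bad}
p(\alpha_0)v\simeq vq(\beta_0).
\end{equation}
Consider the class of all $\alpha$ such that $p(\alpha)v\simeq vq(\beta)$ for some $\beta$. It is closed under direct sums and tensor products, and by full faithfulness under subrepresentations. It contains $\alpha_0$. It contains $\bar\alpha_0$ too, since Frobenius reciprocity gives a non-zero intertwiner between the irreducible representations $p(\bar\alpha_0)v$ and $vq(\bar\beta_0)$. So it contains $\omega_i$ and hence all representations of $P_i$.

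If $n=2$, then \eqref{eq.bad} and Lemma \ref{L.germs}(1) give $p=q$, so $xy$ is not reduced. Thus $n\ge3$.

\emph{Step 2: the image of $p$ commutes with $\Cf(v\bar v)$.} Given $\alpha$, choose an isomorphism $f\colon p(\alpha)v\to vq(\beta)$. Let $f'\colon q(\beta)\bar v\to\bar vp(\alpha)$ correspond to $f^{-1}$ under Frobenius reciprocity, for a fixed solution of the conjugate equations for $v$. Put
$$e_\alpha:=(1_v\otimes f')(f\otimes1_{\bar v})\colon\ p(\alpha)v\bar v\to v\bar vp(\alpha).$$
Let $T\in\Mor(\alpha_1,\alpha_2)$, and let $f_1,f_2$ be chosen for $\alpha_1,\alpha_2$. By full faithfulness, $f_2(T\otimes1)=(1\otimes T')f_1$ for an intertwiner $T'$. Then also $f_2'(T'\otimes1)=(1\otimes T)f_1'$. So $e_\alpha$ is natural in $\alpha$ and independent of the choices. For $\alpha_1\alpha_2$ we may choose $f=(f_1\otimes1)(1\otimes f_2)$, and then $f'=(f_1'\otimes1)(1\otimes f_2')$. This gives $e_{\alpha_1\alpha_2}=(e_{\alpha_1}\otimes1)(1\otimes e_{\alpha_2})$.

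For irreducible $\alpha$, both $f$ and $f'$ are non-zero intertwiners between irreducible representations. So $e_\alpha$ is a unitary multiplied by some $\lambda_\alpha>0$. We have $\lambda_\alpha=\lambda_{\alpha_1}\lambda_{\alpha_2}$ whenever $\alpha\subset\alpha_1\alpha_2$. From $\omega_i\subset\omega_i\omega_i$ we get $\lambda_{\omega_i}=1$, and then $\lambda_\alpha=1$ for all $\alpha$.

Let $\rho_i\colon A\to\OO(S_i)$ be $\rho$ followed by the retraction. All entries of $\rho_i(v)$ have the same degree, so $\rho_i(v\bar v)$ is a representation of $P_i$. The linear maps $e_\alpha$ form a unitary half-braiding on it. By Lemma \ref{L.half}, they are the flips. As they are intertwiners for $A$, the entries of $p(\alpha)$ commute with those of $v\bar v$.

\emph{Step 3: a shorter counterexample.} Write $v=x'v'$ with a letter $x'$. Since $x'\bar x'\subset v\bar v$, the germ $p$ commutes with $\ell(x')$. These germs differ because $xvy$ is reduced. So $p':=p^{x'}$ is defined and does not meet $v'y$. By \eqref{eq.pass} and \eqref{eq.bad},
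$$x'p'(\alpha_0)v'\simeq x'v'q(\beta_0).$$
Put $s:=r(x')$. By Frobenius reciprocity, there is a non-zero intertwiner $s(\nu)v'q(\beta_0)\to p'(\alpha_0)v'$ for some irreducible $\nu$. Its source is a reduced word of length at most $n-1$, because $x'v'y$ is reduced. So the source is irreducible. As $v'q(\beta_0)$ and $p'(\alpha_0)v'$ have the same dimension, $\nu$ is trivial and they are equivalent. Hence
$$p'(\alpha_0)v'y\simeq v'q(\beta_0)y.$$
The left-hand side is reduced of length $n-1$, so it is irreducible. The right-hand side is reducible since $q=\ell(y)$. This is a contradiction.
\end{proof}

Thus a word is reduced if and only if it is irreducible. We call a reduced word $w$ \emph{$p$-free} if the germ $p$ does not meet it. If $p$ has type $i$, this means that $p(\omega_i)w$ is irreducible. So it depends only on the equivalence class of $w$.

\begin{cor}
\label{C.split}
Let $c$ be a copy with germ $p$. Every reduced word is equivalent to $c(\sigma)w$, where $\sigma$ is irreducible, possibly trivial, and $w$ is a $p$-free reduced word. The classes of $\sigma$ and $w$ are unique, and every such product is reduced.
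\end{cor}
\begin{proof}
Existence follows from Lemma \ref{L.move}(1), since the resulting word is irreducible and hence reduced. The last assertion holds by definition. If $c(\sigma)w\simeq c(\tau)w'$, then $w'\subset c(\bar\tau\sigma)w$. So $w'\simeq c(\nu)w$ for an irreducible $\nu\subset\bar\tau\sigma$. Since $w'$ is $p$-free, $\nu$ is trivial. Thus $\sigma\simeq\tau$ and $w\simeq w'$.
\end{proof}

\section{Classification of lifts}
\label{sec.class}

In this section, $A$ is a saturated algebra over $L$ generated by $\Omega$ and its copies. We construct a group and a graph and embed $A$ into their graph-wreath product.

\subsection{The group}
For every copy $c$ of type $i$, take a group $\{z_c\mid z\in C_i\}$ isomorphic to $C_i$. Let $\tilde\Gamma$ be the free product of $\Omega$ and all these groups, modulo the following counterparts of \eqref{eq.rel}:
\begin{equation}
\label{eq.grel}
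gz_cg^{-1}=z_{gcg^{-1}},\qquad z_{c'}=z_cg_z,\qquad z_cz'_d=z'_dz_c\quad\text{for }c\perp d.
\end{equation}
To see that this group does not collapse, we let it act on reduced words, as in van der Waerden's treatment of free products.

For each $i$ and $z\in C_i$, choose two inequivalent irreducible representations $\sigma_{z,0},\sigma_{z,1}$ of $S_i$ of degree $z$. We take $\sigma_{1,0}$ trivial and $\sigma_{1,1}=\omega_i$. Let $X$ be the set of equivalence classes of reduced words whose labels are among the chosen ones. It contains $\Omega$, and $\Omega$ acts on it by left multiplication. Let $c$ be a copy of type $i$ with germ $p$. By Lemma \ref{L.move}(1) and Corollary \ref{C.split}, the formula
$$(z,\eta)\cdot c(\sigma_{y,\epsilon})w:=c(\sigma_{zy,\epsilon+\eta})w,\qquad w\in X\text{ $p$-free},$$
defines an action of $C_i\times\Z_2$ on $X$. We let $z_c$ act as $(z,0)$, and we denote the action of $(1,1)$ by $\kappa_c$.

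\begin{lem}
\label{L.action}
This defines an action of $\tilde\Gamma$ on $X$. In particular, $\Omega$ embeds into $\tilde\Gamma$. The permutation $\kappa_p:=\kappa_c$ depends only on the germ $p$ of $c$, and $g\kappa_pg^{-1}=\kappa_{gpg^{-1}}$ for $g\in\Omega$. If $c\perp d$, then $z_c$ and $\kappa_c$ commute with $z'_d$ and $\kappa_d$.
\end{lem}
\begin{proof}
Multiplication by $g$ maps $p$-free words to $gpg^{-1}$-free words. So it intertwines the actions defined by $c$ and $gcg^{-1}$.

Let $c,c'$ have the same germ $p$. The elements $g_z$ commute with the image of $p$, so they preserve $p$-freeness. Since $c'(\sigma_{y,\epsilon})w=c(\sigma_{y,\epsilon})g_yw$, we get $\kappa_c=\kappa_{c'}$. By Lemma \ref{L.germs}(3), we also have
$$z_cg_z\cdot c'(\sigma_{y,\epsilon})w=z_c\cdot c(\sigma_{y,\epsilon})g_{zy}w=c(\sigma_{zy,\epsilon})g_{zy}w=c'(\sigma_{zy,\epsilon})w.$$
So $z_cg_z$ acts as $z_{c'}$.

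Let $c\perp d$ have germs $p,q$. By definition, $p$ meets $d(\tau)w$ if and only if it meets $w$, and similarly with the roles exchanged. Applying Corollary \ref{C.split} twice, we write an element of $X$ as $c(\sigma)d(\tau)w\simeq d(\tau)c(\sigma)w$, where $w$ is both $p$-free and $q$-free. One of the two actions changes only $\sigma$ and the other only $\tau$. So they commute.
\end{proof}

\subsection{The graph}
Consider pairs $(\gamma,p)$, where $\gamma\in\tilde\Gamma$ and $p$ is a germ. Let $[\gamma,p]$ be their classes under the equivalence relation generated by
\begin{itemize}
\item[(W1)] $(\gamma g,p)\approx(\gamma,gpg^{-1})$ for $g\in\Omega$,
\item[(W2)] $(\gamma z_c,p)\approx(\gamma,p)$ if $p$ is the germ of $c$ or of a copy $d\perp c$.
\end{itemize}
These classes are the vertices of a graph $\tilde\Lambda$. The type of $[\gamma,p]$ is that of $p$. The edges join $[\gamma,p]$ and $[\gamma,q]$ for all $\gamma$ and all $p\perp q$. The group $\tilde\Gamma$ acts by left multiplication.

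\begin{lem}
\label{L.walls}
If $[\gamma,p]=[\gamma,q]$, then $p=q$. If $[\gamma,p]\sim[\gamma,q]$, then $p\perp q$.
\end{lem}
\begin{proof}
By Lemma \ref{L.action}, the permutation $\gamma\kappa_p\gamma^{-1}$ depends only on the vertex $[\gamma,p]$, and the permutations of adjacent vertices commute. Let $i,j$ be the types of $p,q$.

In the first case, $\kappa_p=\kappa_q$. Evaluating at the trivial representation gives $p(\omega_i)\simeq q(\omega_j)$, so $p=q$. In particular, $\tilde\Lambda$ has no loops.

In the second case, $p\ne q$ and $\kappa_p\kappa_q=\kappa_q\kappa_p$. This gives $p(\omega_i)q(\omega_j)\simeq q(\omega_j)p(\omega_i)$. The word on the left is not $p$-free, so $p$ meets the word on the right. Hence $p\perp q$.
\end{proof}

As in the proof of Proposition \ref{P.sat}, two vertices of type $i$ can be adjacent only if $S_i$ is a group.

\subsection{Ungluing}

\begin{prop}
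\label{P.embed}
There is an injective morphism $A\to\OO(S_{\tilde\Lambda})\rtimes\tilde\Gamma$ such that
$$g\mapsto g,\qquad c(a)\mapsto a^{[1,p]}z_c$$
for $g\in\Omega$, every copy $c$ with germ $p$, and every $a$ of degree $z$.
\end{prop}
\begin{proof}
Let $E$ be the free product of $\C\Omega$ and one algebra $\OO(S_i)$ for each copy, modulo the relations \eqref{eq.rel}. There is a surjective $*$-homomorphism $\phi\colon E\to A$. By (W2), $z_c$ fixes the vertex of $c$ and the vertex of every $d\perp c$. Together with (W1) and \eqref{eq.grel}, this shows that the formulas in the statement define a $*$-homomorphism $\psi\colon E\to\OO(S_{\tilde\Lambda})\rtimes\tilde\Gamma$. It is enough to prove $h\phi=h\psi$.

By Lemma \ref{L.move}(2), $E$ is spanned by the entries of reduced words. On $g\in\Omega$, both states take the value $\delta_{g,1}$, because $\Omega$ embeds into $\tilde\Gamma$. Let $w=x_1\cdots x_n$ be reduced with $n\ge1$. By Proposition \ref{P.irr}, $h\phi$ vanishes on its entries.

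For a letter $x=c(\sigma)g$ with $\sigma$ of degree $z$, put $\delta(x):=z_cg$. By \eqref{eq.grel}, this does not change when $x$ is rewritten using another copy with the same germ. So (W1), (W2) and the definition of $p^x$ give
\begin{equation}
\label{eq.transport}
[\delta(x),r(x)]=[1,\ell(x)],\qquad[\delta(x),p^x]=[1,p]\quad\text{for }p\perp\ell(x).
\end{equation}
Put $\delta_k:=\delta(x_1)\cdots\delta(x_k)$ and $v_k:=[\delta_{k-1},\ell(x_k)]$. If $\sigma_k$ is the label of $x_k$, then
$$\psi(w)=\sigma_1^{v_1}\cdots\sigma_n^{v_n}\,\delta_n.$$
So $h\psi$ vanishes on the entries of $w$ provided that $v_1,\dots,v_n$ is reduced.

Suppose that $v_k=v_l$ and $v_k\sim v_j$ for all $k<j<l$. By \eqref{eq.transport}, $v_k=[\delta_k,p_{k+1}]$ with $p_{k+1}:=r(x_k)$. Assume that $v_k=[\delta_{j-1},p_j]$ for some $k<j<l$. Then $p_j\perp\ell(x_j)$ by Lemma \ref{L.walls}. By \eqref{eq.transport}, $v_k=[\delta_j,p_{j+1}]$ with $p_{j+1}:=p_j^{x_j}$. Continuing in this way, we reach $[\delta_{l-1},p_l]=v_l$, and Lemma \ref{L.walls} gives $p_l=\ell(x_l)$. So $r(x_k)$ meets $x_{k+1}\cdots x_n$, although $w$ is reduced.
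\end{proof}

\begin{thm}
\label{T.lifts}
The map $D\mapsto K(D)$ is a bijection from the admissible data onto the lifts of $(\pi_1,\dots,\pi_r)$. For admissible $D$ and $D'$, we have $K(D')\subset K(D)$ if and only if there is a morphism $D\to D'$.
\end{thm}
\begin{proof}
The last assertion and injectivity follow from Proposition \ref{P.compare}. Let $K$ be a lift and choose $A$ as in Proposition \ref{P.sat}. Let $p_{k,i}$ be the germ of $c_{k,i}$ and put
$$v_{k,i}:=[1,p_{k,i}],\qquad\gamma_k:=\Bigl(\prod_{i\in I_k}(z_{k,i})_{c_{k,i}}\Bigr)g_k.$$
Let $\Gamma\subset\tilde\Gamma$ be generated by the $\gamma_k$, and let $\Lambda$ be the subgraph induced on the $\Gamma$-orbits of the $v_{k,i}$. This is a datum $D$. The embedding of Proposition \ref{P.embed} maps \eqref{eq.uk} to \eqref{eq.glue}, so $K=K(D)$.

It remains to check admissibility. The assignment $g\mapsto g$, $z_c\mapsto z^{[1,p]}z_c$, where $p$ is the germ of $c$, respects \eqref{eq.grel}. So it defines a homomorphism $\tilde\Gamma\to C_{\tilde\Lambda}\rtimes\tilde\Gamma$ of the form $\gamma\mapsto b(\gamma)\gamma$. The restriction of the cocycle $b$ to $\Gamma$ satisfies (A1).

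For a vertex $v=[\gamma,p]$, the coset $b(\gamma)C_{\st(v)}$, with the star taken in $\tilde\Lambda$, depends only on $v$. Indeed, (W1) does not change $b(\gamma)$, and (W2) multiplies it on the right by a syllable in $\st(v)$. Now let $v=[1,p]$ and $\tilde v=[1,\tilde p]$ be base vertices with $\gamma\tilde v\in\st(v)$. Then $v=[\delta,q]$ and $\gamma\tilde v=[\delta,\tilde q]$ for a common $\delta\in\tilde\Gamma$. So $b(\delta)\in C_{\st(v)}$ and $b(\gamma)\in b(\delta)C_{\st(\gamma\tilde v)}$. Applying the retraction $C_{\tilde\Lambda}\to C_\Lambda$, we obtain (A2).
\end{proof}

\begin{rem}
The theorem also describes the representation theory of a lift. Its irreducible representations are among the products $\sigma_1^{v_1}\cdots\sigma_n^{v_n}\gamma$ with $v_1,\dots,v_n$ reduced. Its fusion rules, intertwiners and Haar state are inherited from the graph-wreath product.
\end{rem}

\section{Intermediate products}
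\label{sec.prods}

\subsection{The general case}
Let $G$ and $H$ be lifts with admissible data $D_G$ and $D_H$, relative to $L_G$ and $L_H$. We regard their sets of types as disjoint, even if some of the $S_i$ are isomorphic. We put $L:=L_G\times L_H$ and concatenate the two lists of representations $\pi_k$.

Let $D_G\times D_H$ be given by $\Gamma_G\times\Gamma_H$ acting on the union of $\Lambda_G$ and $\Lambda_H$, with all edges between the two graphs added. Clearly $K(D_G\times D_H)=G\times H$. Let $D_G*D_H$ be given by $F:=\Gamma_G*\Gamma_H$ acting on the disjoint union of the induced graphs $F\times_{\Gamma_G}\Lambda_G$ and $F\times_{\Gamma_H}\Lambda_H$.

\begin{thm}
\label{T.prod}
The map $D\mapsto K(D)$ is a bijection from the admissible data that admit morphisms $D_G*D_H\to D\to D_G\times D_H$ onto the quantum groups $K$ with $G\times H\subset K\subset G*H$.
\end{thm}
\begin{proof}
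For an intermediate $K$, consider the composition
$$\rho\colon\OO(K)\to\OO(G)\otimes\OO(H)\to\OO(L).$$
Its restrictions to $\OO(G)$ and $\OO(H)$ are the given morphisms, so $K$ is a lift. By Theorem \ref{T.lifts}, it remains to decide for which admissible $D$ the lift $K(D)$ is intermediate.

By Proposition \ref{P.compare}, $G\times H\subset K(D)$ if and only if there is a morphism $D\to D_G\times D_H$. Next, let $D|_G$ consist of the subgroup generated by the $\gamma_k$ belonging to $G$ and the graph induced on the orbits of the corresponding base vertices under this subgroup. The representations $u_k$ belonging to $G$ generate the subalgebra $\OO(K(D|_G))$ of $\OO(K(D))$, and similarly for $H$. Hence $K(D)\subset G*H$ if and only if $K(D|_G)\subset G$ and $K(D|_H)\subset H$. By Proposition \ref{P.compare}, this means that there are morphisms $D_G\to D|_G$ and $D_H\to D|_H$. Such a pair is the same as a morphism $D_G*D_H\to D$.
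\end{proof}

The same proof works for any finite number of factors.

\subsection{Connected groups}
Recall the triples defined in the introduction.

\begin{thm}
\label{T.conn}
Let $G$ and $H$ be connected compact Lie groups. The glued graph-wreath product is a bijection from the admissible triples for $(G,H)$ onto the quantum groups between $G\times H$ and $G*H$.
\end{thm}
\begin{proof}
Take $D_G$ and $D_H$ from Example \ref{E.conn}. A morphism $D_G\to D|_G$ amounts to a homomorphism $Z_G\to\Gamma$ respecting the generators, together with the following conditions: all base vertices of a type $i\in I_G$ equal one vertex $v_i$, and these vertices are fixed by $Z_G$ and pairwise adjacent. The same holds for $H$. The vertices of type $i$ then form the set $\Gamma/\Gamma_i$, where $\Gamma_i$ is the stabilizer of $v_i$. The graph of $D_G\times D_H$ is the complete graph on the set of types. So a morphism $D\to D_G\times D_H$ amounts to a homomorphism $\Gamma\to Z_G\times Z_H$ respecting the generators. Thus the data in Theorem \ref{T.prod} are exactly the admissible triples.
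\end{proof}

\begin{rem}
\label{R.other}
The statement and its proof remain valid if a factor is a $q$-deformation, a quantum group of simple type (with $Z_G=C$), or the dual of a finitely generated abelian group $Z_G$ (with $I_G=\emptyset$). One only has to forbid edges inside $\Gamma/\Gamma_i$ when $S_i$ is not a group.
\end{rem}

\section{Explicit lists}
\label{sec.ex}

We now work out the admissible triples in some cases.

\subsection{Centres of order two}
\label{secc.two}
Let $G=S_0$ and $H=S_1$ be of simple type with $C_0=C_1=\Z_2$. Examples are $SU(2)$, $Sp(n)$, $SO(2n)$ for $n\ge3$, and $O_N^+$.

Let $D_\infty=\Z_2*\Z_2$ act on the real line through $s_0(t)=-t$ and $s_1(t)=2-t$. For any triple, there is an equivariant surjection $n\mapsto v_n$ from $\Z$ onto the vertices, where the type of $v_n$ is the parity of $n$. The stabilizer of $v_i$, $i=0,1$, is generated by $s_i$ and the translation by $2k_i$ for some $k_i\in\N_0$. So two vertices $v_m,v_n$ of type $i$ coincide if and only if $m-n\in2k_i\Z$. The group $\Gamma$ is the quotient of $D_\infty$ by the translations in $4k\Z$ for some $k\in\N_0$.

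Write $z_n$ for the non-trivial syllable on $v_n$. The cocycle $b$ always exists on $D_\infty$. Its value $b(\gamma)$ is the ordered product of the $z_n$ over the integers $n$ passed on the way from $\frac12$ to $\gamma(\frac12)$. Hence (A2) says that
\begin{equation}
\label{eq.line}
z_{m+1}\cdots z_{n-1}\in C_{\st(v_m)}C_{\st(v_n)}\qquad\text{whenever }m<n\text{ and }v_n\in\st(v_m).
\end{equation}
In particular, a vertex that occurs exactly once among $v_{m+1},\dots,v_{n-1}$ must lie in one of the two stars.

\begin{prop}
\label{P.two}
If $S_0$ and $S_1$ are groups, the quantum groups between $S_0\times S_1$ and $S_0*S_1$ are listed without repetition in Table \ref{tab.two}. If $S_i$ is not a group, only the entries with $k_i=1$ or $N_i=2\N$ remain.
\end{prop}

\begin{table}[ht]
\begin{tabular}{l|l|l}
&integers&further parameters\\\hline
I&$k_0,k_1\ge1$, $k\in k_0\N_0\cap k_1\N_0$&none\\
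II$_0$&$k_0\ge1$, $k_1=k=0$&$N_1$\\
II$_1$&$k_1\ge1$, $k_0=k=0$&$N_0$\\
III&$k_0=k_1=k=0$&$N_0$, $N_1$, $M$
\end{tabular}
\medskip
\caption{Here $N_i\subset2\N$ and $M\subset2\N-1$ are possibly empty sets with $N_i+N_i\subset N_i$, $M+N_i\subset M$ and $M+M\subset N_0\cap N_1$. Distinct vertices $v_m,v_n$ are adjacent unless $|m-n|\in M$, or both have type $i$ and $|m-n|\in N_i$. Sets not listed in a row are empty.}
\label{tab.two}
\end{table}

\begin{proof}
We first show that if $k_i\ge1$, the vertices of type $i$ are adjacent to all others. By symmetry, assume $k_0\ge1$, and $k_1=0$ or $k_1\ge k_0$. Then $v_1,\dots,v_{2k_0-1}$ are distinct, so they lie in $\st(v_0)$ by \eqref{eq.line}. Translating by multiples of $2k_0$, we see that $\st(v_0)$ contains all vertices. If also $k_1\ge1$, then each of $v_3,v_5,\dots,v_{2k_1-1}$ occurs once among $v_2,\dots,v_{2k_1}$. So $\st(v_1)$ contains all vertices too.

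Suppose $k_0,k_1\ge1$. The graph is complete and (A2) is void. The translation by $4k$ must act trivially, which means $k_i\mid2k$. Each vertex of type $i$ then occurs $2k/k_i$ times in the value of $b$ on this translation. So $b$ passes to $\Gamma$ if and only if both $k_i$ divide $k$. This is case I.

Otherwise there are infinitely many vertices, so $k=0$. Let $J$ be the set of integers whose type $i$ has $k_i=0$. The syllables $z_n$, $n\notin J$, are central and belong to every $C_{\st(v)}$, so we can ignore them. For $m,n\in J$, write $m\prec n$ if $m<n$ and $v_m\not\sim v_n$. By \eqref{eq.line}, this relation is transitive.

Conversely, assume that it is transitive, and let $m<n$ with $v_m\sim v_n$. Let $J_2$ consist of those $l\in J$ between $m$ and $n$ with $m\prec l$, and let $J_1$ consist of the others. Then $v_l\in\st(v_m)$ for $l\in J_1$ and $v_l\in\st(v_n)$ for $l\in J_2$. Moreover, $z_l$ and $z_{l'}$ commute if $l\in J_2$, $l'\in J_1$ and $l<l'$. So \eqref{eq.line} holds.

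By invariance, adjacency depends only on the types and the distance. Transitivity then becomes the stated condition on $N_0$, $N_1$ and $M$.
\end{proof}

\begin{rem}
By Lemma \ref{L.detect}(1), the algebra $P_0$ commutes with $\OO(S_1)$ exactly when $k_0=1$. So the two one-sided products of \cite{GW22} are II$_0$ with $k_0=1$, $N_1=2\N$, and its mirror image. The products $S_0\times_{2k}S_1$ form case I with $k_0=k_1=1$. The free product is case III with all three sets maximal. Semigroups enter here in the same way as in the classification \cite{MW21} of easy quantum groups between $U_N$ and $U_N^+$.
\end{rem}

Omitting the odd vertices in the proof, we obtain the $\Z_2$-extensions.

\begin{cor}
If $S_0$ is a group, the quantum groups between $S_0\times\hat\Z_2$ and $S_0*\hat\Z_2$ form two families. One is indexed by the pairs $k_0\ge1$, $k\in k_0\N_0$, the other by the additively closed subsets $N_0\subset2\N$. If $S_0$ is not a group, they are just the products $S_0\times_{2k}\hat\Z_2$, $k\in\N_0$, and the free product.
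\end{cor}

\subsection{The number of intermediate quantum groups}
Call a type $i$ \emph{inert} in a triple if $\Gamma_i=\Gamma$ and $v_i$ is adjacent to all other vertices. A triple in which all types with $C_i\ne1$ are inert is admissible. Indeed, $b$ is then the composition $\Gamma\to Z_G\times Z_H\to\prod_iC_i$, and its values lie in every $C_{\st(v)}$.

\begin{ex}
Let $G=SU(n)$ and let $H$ be simple with trivial centre, so that $\Gamma=\Z_n$. If the type of $G$ is not inert, (A2) forces the free product. If it is inert, we may choose any divisor $d$ of $n$ and any circulant graph on $\Z_d$. So there are $1+\sum_{d\mid n}2^{\lfloor d/2\rfloor}$ intermediate quantum groups. In particular, exactly two lie strictly between $SU(2)\times SO(3)$ and $SU(2)*SO(3)$.
\end{ex}

\begin{thm}
\label{T.count}
Let $G$ and $H$ be non-trivial connected compact Lie groups. The set of quantum groups between $G\times H$ and $G*H$ is
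\begin{enumerate}
\item finite if one of $Z_G,Z_H$ is trivial and the other is finite,
\item countably infinite if $Z_G=Z_H=\Z_2$ and all $C_i$ are non-trivial,
\item of the cardinality of the continuum otherwise.
\end{enumerate}
\end{thm}
\begin{proof}
Put $F:=Z_G*Z_H$. This group is finitely generated, so there are at most continuum many triples. In case (1), $F$ is finite and there are finitely many.

Consider case (3). Suppose first that $Z_G$ and $Z_H$ are non-trivial and not both of order two. Then every countable group embeds into a quotient of $F$ \cite[Section V.10]{LS77}, so $F$ has continuum many normal subgroups $N$. The map $N\mapsto N\cap[F,F]$ has countable fibres, since $N/(N\cap[F,F])$ is finitely generated. So there are continuum many choices of $\Gamma$, and we make all types inert.

In the rest of case (3), up to symmetry, either $Z_G$ is trivial and $Z_H$ is infinite, or both have order two and $C_j=1$ for some $j\in I_G$. In the first situation we have $C_j=1$ for all $j\in I_G$, and we fix one such $j$. Take $\Gamma=F$ and $\Gamma_j=Z_G$, and make all other types inert. There are infinitely many double cosets of $Z_G$ in $F$. Hence there are continuum many invariant graphs on $F/Z_G$.

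In case (2), $F=D_\infty$. There are countably many choices of $\Gamma$ and the $\Gamma_i$, and each of the infinitely many $\Gamma$ occurs with all types inert. Fix such a choice; we may assume $\Gamma=D_\infty$. Each $\Gamma_i$ has finite index or order two. Only finitely many orbits of pairs of vertices involve a type of the first kind.

For the types of the second kind, index the vertices as $v_{n,i}$ by even or odd integers, as in Subsection \ref{secc.two}. Let $N_{ij}=N_{ji}$ be the set of distances $|m-n|>0$ for which $v_{m,i}\not\sim v_{n,j}$. Each such vertex passed on the way from $\frac12$ to $\gamma(\frac12)$ contributes exactly one non-trivial syllable to $b(\gamma)$. So, as in the proof of Proposition \ref{P.two}, non-adjacency is transitive along increasing integers. It follows that $N_{ij}+2d\subset N_{ij}$ for every $d\in N_{ij}$. Hence $N_{ij}$ is a finite union of arithmetic progressions, and there are only countably many such sets.
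\end{proof}

\end{document}
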